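\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem*{maintheorem}{\bf Theorem 1}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{propos}[theorem]{\bf Proposition}
\newtheorem{corol}[theorem]{\bf Corollary}
\newtheorem{claim}[theorem]{\bf Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Pro}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\bQ}{\mathbf Q}
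\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The integral Chow ring of $\Mcal_{0,n}(G/P,\beta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a presentation for the integral Chow ring of the stack of maps from smooth pointed rational curves to a homogeneous space $G/P$, for every Dynkin type, parabolic subgroup, degree and characteristic. The relations come from the Langlands dual group: an equivariant class vanishes on the space of based maps exactly when it annihilates the singular vectors of the universal Verma module over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Cavalieri and Fulghesu computed the integral Chow ring of $\Mcal_0(\Pro^r,d)$ for $d$ odd \cite{CF23} and for $d=2$ \cite{CF26}, and found that the relations are highly structured. This article traces such relations to representation theory. As a result we obtain the integral Chow ring of the stack $\Mcal_{0,n}(X,\beta)$ of maps from smooth rational curves with $n\geq1$ marked points, for every homogeneous target $X=G/P$ and every degree $\beta$. The base field is algebraically closed, of any characteristic.

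Let $G$ be connected reductive, with maximal torus, Borel and parabolic subgroups $T\subset B\subset P=LU$. Write $\Phi^+=\Phi_L^+\sqcup\Phi_U$ for the positive roots, $\Xi$ for the character lattice of $T$, and $\Lambda\supset\Lambda_L$ for the coroot lattices of $G$ and $L$. Without changing $X$, we may assume that the root and coroot lattices are direct summands of $\Xi$ and of its dual, as they are for $\mathrm{GL}_n$. Curve classes on $X$ are elements of $\Lambda/\Lambda_L$. We fix a nonzero effective class $\beta$ and regard it as a coset $\beta\subset\Lambda$. Let $Y_\beta$ be the smooth variety of maps $\Pro^1\to X$ of class $\beta$ sending $\infty$ to the base point. The torus $\T=T\times\G_m$ acts on it, with $\G_m$ rotating the source, and
\[
S:=A^*_\T(\mathrm{pt})=(\Sym\Xi)[\hbar].
\]

The generators are described by a graph on $\Lambda$. For $\alpha\in\Phi^+$ and $j\geq1$, join $\nu$ and $\nu'=\nu+j\alpha^\vee$ by an edge with label
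\begin{equation}\label{eq:label}
a(\nu,\nu')=a(\nu',\nu)=\alpha-(\la\alpha,\nu\ra+j)\hbar .
\end{equation}
Let $\Acal_\beta$ be the graded ring of functions $\phi:\beta\to S$ of bounded degree such that $a(\nu,\nu')$ divides $\phi(\nu)-\phi(\nu')$ for every edge inside $\beta$.

The relations are described by the Lie algebra $\check{\mathfrak g}$ of the split Langlands dual group over $\Z$. It has Cartan subalgebra $\Xi$ and Chevalley root vectors $e_\alpha,f_\alpha$ of weights $\pm\alpha^\vee$, with $[e_\alpha,f_\alpha]=\alpha$. We use its enveloping algebra with relations $xy-yx=\hbar[x,y]$. Fix a cocharacter $\rho$ with value $1$ on the simple roots. For $\nu\in\Lambda$, let $M(\nu)$ be the Verma module over $S$ on whose highest weight vector $v_\nu$ an element $x\in\Xi$ acts by the scalar $x-\la x,\nu+\rho\ra\hbar$. It has the $S$-basis of ordered monomials $\prod f_\alpha^{n_\alpha}v_\nu$. Those with $\nu+\sum n_\alpha\alpha^\vee=\lambda$ span a weight space $M(\nu)_\lambda$. The operators $E_\alpha^{(j)}=e_\alpha^j/(\hbar^jj!)$ preserve $M(\nu)$.

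Set $M=M(0)$ and $M_\beta=\bigoplus_{\lambda\in\beta}M_\lambda$. For an $S$-algebra $R$, call a vector of $M_\beta\otimes_SR$ \emph{singular} if it is killed by $E_\alpha^{(j)}$ for all $\alpha\in\Phi_U$ and $j\geq1$. Over the fraction field of $S$ all highest weights are generic, so $M_\beta$ becomes a finite direct sum of irreducible Verma modules for the dual Levi subalgebra. Let $\phi\in\Acal_\beta$ act by $\phi(\nu)$ on the summands whose highest weight vector lies in $M_\nu$. This action preserves the lattice $M_\beta$ (Lemma \ref{lem:integral}). Define
\[
I_\beta=\{\phi\in\Acal_\beta \mid \phi\text{ kills every singular vector of }M_\beta\otimes_SR,\text{ for every }R\}.
\]

\begin{maintheorem}[equivariant form]
There is an isomorphism of graded $S$-algebras
\[
A^*_\T(Y_\beta)\cong\Acal_\beta/I_\beta .
\]
If $P=B$, then $\Acal_\beta=S$, and the module of singular vectors in $M_\beta\otimes_SR$ is isomorphic to $\Hom_S(A^*_\T(Y_\beta),R)$. In this case $I_\beta$ is generated by the minors of size $\operatorname{rk}M_\beta$ of
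\begin{equation}\label{eq:matrix}
(E_\alpha^{(j)}):M_\beta\longrightarrow\bigoplus_{\alpha,j}M_{\beta-j\alpha^\vee},
\end{equation}
where $\alpha$ is simple and $j$ is $1$ or a prime power.
\end{maintheorem}

Informally, the spectrum of the equivariant Chow ring of based curves on $G/B$ is the scheme, over $\Z$, of those parameters for which one Verma module maps to another. Prime powers index the relations in \cite{CF23} as well. Here they appear because they index the generators of a divided power algebra.

To state the result for stacks, set $\Rcal_\beta=A^*(G/B)\otimes_{\Sym\Xi}\Acal_\beta$. The Weyl group $W_L$ of $L$ acts on the first factor as usual, and on the second by $(w\phi)(\nu)=w(\phi(w^{-1}\nu))$.

\begin{maintheorem}[stack form]
For $n=1,2$,
\[
A^*(\Mcal_{0,n}(G/P,\beta))\cong\frac{\Rcal_\beta^{W_L}}{\Rcal_\beta^{W_L}\cap I_\beta\Rcal_\beta},
\]
where $\hbar$ is the class of the tangent line at the first marked point. For $n\geq3$ the Chow ring is the quotient of this ring by $\hbar$. In particular,
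\[
A^*(\Mcal_{0,1}(G/B,\beta))\cong A^*(G/B)[\hbar]/(I_\beta).
\]
\end{maintheorem}

With rational coefficients, the case of $\Pro^r$ is due to Pandharipande \cite{Pan}, and Oprea \cite{Opr} found generators for flag varieties of type $A$. Classes of spaces of based maps to complete flags in the Grothendieck ring of varieties are computed in \cite{BEMSV}. A link with the dual group is known with complex coefficients: Braverman realized the universal Verma module in the intersection cohomology of spaces of based quasi-maps \cite{Bra}. For $P=B$ and complex coefficients, Theorem 1 is also what one would expect from the equivalences of categories in \cite{ABG,Dod}; see \cite{Los} for related modular equivalences. We use none of these results. The point of Theorem 1 is that it holds over $\Z$, including at the bad primes of $G$, and for every $P$.

As in \cite{CF23,CF26}, the generators come from an ambient space with known Chow ring, here the moduli space of $L$-bundles on $\Pro^1$. Those papers obtain the relations from an envelope of the boundary of a space of quasi-maps. For general $G/P$ such spaces are singular, and we proceed differently. Up to affine bundles, $Y_\beta$ is the intersection of two open subsets of a smooth variety $Q$ of Hecke modifications, and all three of these varieties are paved by affine spaces. The relations are therefore determined by the restrictions of classes on $Q$ to the fixed points. Verma modules produce data of the same kind. We construct maps between the two sets of data in both directions, and conclude that they define the same ideal.

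Several ingredients are borrowed. The comparison of spaces of maps with the affine Grassmannian goes back to Peterson and to Finkelberg and Mirkovi\'c; see \cite{BrF}. Lemma \ref{lem:lift} is a form of the projectivity of Braden--MacPherson sheaves \cite{BM,Fie}. The reduction to primes of height one follows \cite{AJS,Fie}, and the functional $\psi$ of Section \ref{sec:verma} is that of Kostant--Whittaker reduction \cite{BF}. These methods work over $\Z$ because the labels at a vertex are distinct primes of $S$, even when they coincide modulo $p$.

One case remains incomplete. Without marked points, Corollary \ref{cor:unpointed} gives the ring only after inverting the torsion index of $G$, and also $2$ if $\beta$ is divisible by $2$. In particular we do not recover the $2$-primary part of the ring computed in \cite{CF26}, although we do compute that of the universal curve.

Section \ref{sec:prelim} collects background and proves the lifting lemma. Section \ref{sec:prese} constructs $Q$. The equivariant form of Theorem 1 is proved in Section \ref{sec:comp}, and the stack form in Section \ref{sec:stack}. Section \ref{sec:ex} works out examples in ranks one and two.

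\section{Preliminaries}\label{sec:prelim}

We use the equivariant Chow rings of \cite{EG}, and identify a character of $\T$ with the first Chern class of its dual. If $t$ is the coordinate on $\Pro^1$, the root subgroup $\{x_\alpha(ct^i)\}$ of the loop group has weight $\alpha-i\hbar$. We write $\nu\leq\nu'$ if $\nu'-\nu$ is a sum of positive coroots, and use the induced order on $\Lambda/\Lambda_L$. Roots are primitive in $\Xi$. Hence the labels \eqref{eq:label} are prime elements of $S$, and distinct edges at a vertex have non-associate labels.

\subsection{Cell decompositions}

\begin{lemma}\label{lem:BB}
Let $Z$ be a smooth quasi-projective $\T$-variety with finitely many fixed points. Suppose that, for some cocharacter $\chi$, the limit $\lim_{s\to0}\chi(s)z$ exists and is $\T$-fixed for every $z\in Z$. Then the closures of the attracting cells form an $S$-basis of $A^*_\T(Z)$. Restriction to the fixed points is injective: its matrix is triangular, and its diagonal entries are, up to sign, the products of the normal weights of the cells.
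\end{lemma}

\begin{proof}
The cells are affine spaces \cite{BB}, and an equivariant embedding in projective space shows that they filter $Z$; see \cite[Section 3]{Bri}. Their closures generate by excision, and are independent by triangularity.
\end{proof}

\subsection{Systems on the coroot lattice}

Let $D\subset\Lambda$ be a finite set with a total order $\prec$.

\begin{defi}
A \emph{system} on $D$ is a graded $S$-module $H$ with graded surjections $H\to H^\nu$, $h\mapsto h_\nu$, for $\nu\in D$. An element $h$ is \emph{divisible at $\nu$} if $h_{\nu'}\in a(\nu,\nu')H^{\nu'}$ for every neighbor $\nu'\prec\nu$ of $\nu$ in $D$.
\begin{itemize}
\item $H$ is \emph{projective} if each $H^\nu$ is graded free, and $h_\nu=0$ implies that $h$ is divisible at $\nu$.
\item $H$ is \emph{flabby} if, whenever $h$ is divisible at $\nu$, there is $h'\in H$ with $h'_\nu=0$ and $h'_\mu=h_\mu$ for all $\mu\prec\nu$.
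\end{itemize}
A \emph{morphism} $H\to H'$ over $D'\subset D$ is a family of graded $S$-linear maps $\theta_\nu:H^\nu\to H'^\nu$, $\nu\in D'$, such that for each $h\in H$ some $h'\in H'$ satisfies $h'_\nu=\theta_\nu(h_\nu)$ for all $\nu\in D'$. We call $h'$ an \emph{image} of $h$.
\end{defi}

\begin{lemma}\label{lem:lift}
If $H$ is projective and $H'$ is flabby, every morphism $H\to H'$ over an initial segment of $D$ extends to $D$.
\end{lemma}

\begin{proof}
Suppose $\theta$ is defined at all vertices before $\nu$. Lift a homogeneous basis of $H^\nu$ to homogeneous elements $b_i\in H$. Choose images $b_i'$ of the same degrees, and set $\theta_\nu((b_i)_\nu)=(b_i')_\nu$. Every element of $H$ is a combination of the $b_i$ plus an element $h$ with $h_\nu=0$. Such an $h$ is divisible at $\nu$, and therefore so is any image of $h$ over the earlier vertices. By flabbiness this image can be chosen to vanish at $\nu$.
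\end{proof}

\subsection{Bundles on the projective line}\label{sec:thick}

Let $\Gr_G$ be the thick affine Grassmannian, the scheme of $G$-bundles on $\Pro^1$ trivialized on the formal disc at $\infty$. Its points are $G((t^{-1}))/G[t]$, and its $\T$-fixed points are the $t^\nu$. Define $\Gr_L$ in the same way, and let $\Gr_L^\beta$ be the component containing the $t^\nu$ with $\nu\in\beta$. We recall four standard facts; see \cite[Section 2]{KS}, \cite{Fal} and, for the last one, \cite[Lemma 3.1]{Var}.

\begin{enumerate}
\item[(a)] The locus $O_0\subset\Gr_G$ of trivial bundles is open, and is isomorphic to the first congruence subgroup of $G[[t^{-1}]]$. The affine charts $O_\nu=t^\nu O_0$ cover $\Gr_G$. An open cone of cocharacters contracts $O_\nu$ to $t^\nu$. The weights of $O_\nu$ are positive multiples of $\hbar$ and, once each and up to sign, the labels of the edges at $\nu$. The same holds for $\Gr_L^\beta$ and the edges inside $\beta$.

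\item[(b)] If $\nu<\nu'$ is an edge with label $\alpha-i\hbar$, then $c\mapsto x_\alpha(ct^i)t^{\nu'}$ embeds an affine line in $O_{\nu'}$. Its point at infinity is $t^\nu$.

\item[(c)] The orbits on $\Gr_L^\beta$ of the opposite Iwahori subgroup in $L[[t^{-1}]]$ are those of the $t^\nu$. A suitable generic cocharacter $\chi_0$ contracts each orbit to its fixed point. There are finitely many orbits of each codimension. The closure of an orbit is the union of the orbits above it in the Bruhat order on $\beta$. The normal weights at $t^\nu$ are, up to sign, the labels of the edges from $\nu$ to Bruhat-smaller elements of $\beta$.

\item[(d)] Let $\Gamma\subset\beta$ be a finite lower set for the Bruhat order. The union of the corresponding orbits is open, and these open sets exhaust $\Gr_L^\beta$. For $\ell\gg0$, its quotient $V$ by the congruence subgroup of level $\ell$ is a smooth irreducible quasi-projective variety. It parameterizes $L$-bundles trivialized to order $\ell$ at $\infty$.
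\end{enumerate}

\section{A presentation of the space of based maps}\label{sec:prese}

Let $\eta$ be a large multiple of $\sum_{\alpha\in\Phi_U}\alpha^\vee$. It is central in $L$ and positive on $\Phi_U$. The weights of $\eta$ filter $U$ by normal subgroups. The successive quotients are representations $U_i$ of $L$, with $\eta$ acting on $U_i$ by a single weight $n_i>0$. Let $|\beta|$ be the sum of the coefficients of $\beta$ on the simple coroots outside $L$. We take $\eta$ so large that
\begin{equation}\label{eq:eta}
n_i\geq3|\beta|\qquad\text{and}\qquad H^1\bigl(\Pro^1,U_{i,\Ecal}(n_i-1)\bigr)=0
\end{equation}
for all $i$ and all $L$-bundles $\Ecal=f^*(G/U\to G/P)$ with $f\in Y_\beta$. This is possible because $Y_\beta$ is of finite type.

In the affine Grassmannian $G((t))/G[[t]]$, the closure of the orbit $G[[t]]t^\eta$ has a Bott--Samelson resolution which is equivariant for $G[[t]]$ and loop rotation. It is constructed in \cite{GL}, by a method valid over any field, as a tower of flag varieties of parahoric subgroups. Translating it by $t^{-\eta}$ gives a smooth projective variety with a map
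\[
\pi:\Sigma\longrightarrow G((t))/G[[t]],
\]
equivariant for $\T$ and for the group $t^{-\eta}G[[t]]t^\eta\supset L[[t]]$. It has the following properties.
\begin{itemize}
\item The $\T$-fixed points of $\Sigma$ are finite in number, and their tangent weights have the form $\pm\alpha-i\hbar$ with $\alpha\in\Phi^+$.
\item The map $\pi$ is an isomorphism over the orbit $\Omega$ of $t^0$ under $t^{-\eta}U[[t]]t^\eta$. This orbit is open in $\pi(\Sigma)$ and stable under $L[[t]]$.
\item If $t^{-\xi}\in\pi(\Sigma)$, then $\xi$ is a sum of coroots $\alpha^\vee$ with $\alpha\in\Phi_U$. Indeed, $\eta-\xi$ is a weight of the complex irreducible representation of the dual group with highest weight $\eta$, and the dual Levi preserves its highest weight line.
\end{itemize}

Let $\bQ\to\Gr_L^\beta$ be the $\Sigma$-bundle associated with the restriction of the universal $L$-bundle to the formal disc at $0$. Modifying the induced $G$-bundle at $0$ according to $\pi$ gives a morphism
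\[
m:\bQ\longrightarrow\Gr_G .
\]
It is equivariant for $\T$ and for the root subgroups of $L((t^{-1}))$. It is also proper. To see this, note that $t^{-\eta}\Gr_L^\beta$ is closed in $\Gr_G$, being a component of the fixed locus of $\eta$. So $\bQ$ is closed in the resolved Hecke correspondence of type $\eta$ on $\Gr_G$, whose two projections are proper.

For $\Gamma$ and $\ell$ as in (d), $\bQ$ descends to a $\Sigma$-bundle $Q\to V$. Let $Q_\Omega\subset Q$ be the open subbundle with fiber $\Omega$. Each open set $\bQ_\nu=m^{-1}(O_\nu)$ is quasi-compact. For $\Gamma$ and $\ell$ large, it is therefore the full preimage of an open set $Q_\nu\subset Q$. We then call $\nu$ \emph{visible}. Any finite set of vertices can be made visible, and we always assume that $0$ is visible.

\begin{propos}\label{prop:model}
There is a $\T$-equivariant map $Q_\Omega\cap Q_0\to Y_\beta$ which is a tower of affine bundles. Hence $A^*_\T(Y_\beta)\cong A^*_\T(Q_\Omega\cap Q_0)$.
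\end{propos}

\begin{proof}
For an $L$-bundle $\Ecal$, the $P$-bundles with Levi quotient $\Ecal$ are the torsors under the twisted group scheme $U_\Ecal$. Let $U_\Ecal\to U_\Ecal^\eta$ be the modification which replaces $U[[t]]$ by $t^{-\eta}U[[t]]t^\eta$ at $0$. The graded pieces of $U^\eta_\Ecal$ are the vector bundles $U_{i,\Ecal}(n_i)$. By gluing at $0$, a point of $Q_\Omega$ over $\Ecal$ is a $U_\Ecal$-torsor with a trivialization of the induced $U^\eta_\Ecal$-torsor. This gives a $P$-bundle with a trivialized fiber at $\infty$. On $Q_0$ the induced $G$-bundle is trivial, and it has a unique trivialization extending the one at $\infty$. The $P$-bundle is then a based map of class $\beta$.

Conversely, a lift of $f\in Y_\beta$ consists of two choices. The first extends the trivialization of $\Ecal$ at $\infty$ to order $\ell$. These extensions form a torsor under a split unipotent group. The second trivializes the $U_\Ecal^\eta$-torsor, with prescribed value at $\infty$. By \eqref{eq:eta} this can be done one graded piece at a time, and at each step the choices form a torsor under the vector bundle with fibers $H^0(U_{i,\Ecal}(n_i-1))$.
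\end{proof}

\section{Computation of the presentation}\label{sec:comp}

\subsection{The Chow ring of the ambient}

The following description goes back to Kostant and Kumar \cite{KK}.

\begin{propos}\label{prop:amb}
Restriction to fixed points identifies $A^*_\T(V)$ with the ring of functions $\Gamma\to S$ satisfying the edge congruences. The resulting map $\Acal_\beta\to A^*_\T(V)$ is surjective. It is bijective in any given degree when $\Gamma$ is large.
\end{propos}

\begin{proof}
Lemma \ref{lem:BB} applies by (c). Classes satisfy the congruences, because the projective line in (b) is fixed pointwise by the kernel of its label. Conversely, take a function satisfying them, and let $\nu$ be the first vertex where it is nonzero, in a total order refining the Bruhat order. Its value there is divisible by each normal weight at $t^\nu$, hence by their product. Subtract a multiple of the class of the orbit closure and continue.

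Enlarging $\Gamma$ by one orbit adds one basis element, whose degree is the codimension of the orbit. So the restriction maps between these rings are surjective, and they are eventually bijective in each degree. Their graded limit is $\Acal_\beta$.
\end{proof}

For a fixed point $x\in Q$, define $\nu(x)\in\Lambda$ by $m(x)=t^{\nu(x)}$, where $x$ is lifted to a fixed point of $\bQ$. The coset of $\nu(x)$ is at most $\beta$. It equals $\beta$ exactly when $x\in Q_\Omega$, and there is one such $x$ for each element of $\Gamma$. Set
\[
\Gcal=A^*_\T(Q),\qquad \Gcal^\nu=\text{the image of }\Gcal\text{ in }\prod_{\nu(x)=\nu}S .
\]
In particular $\Gcal^\nu=S$ for $\nu\in\Gamma$.

Let $\nu$ be visible. Since $m$ is proper, Lemma \ref{lem:BB} applies to $Q_\nu$ and a generic cocharacter contracting $O_\nu$. Restriction to an open subset is surjective, so
\begin{equation}\label{eq:stalk}
\Gcal^\nu=A^*_\T(Q_\nu),\quad\text{and this is a graded free $S$-module.}
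\end{equation}

Sending a map to its $L$-bundle defines a pull-back $\Acal_\beta\to A^*_\T(Y_\beta)$, which does not depend on $\Gamma$ or $\ell$. Let $J_\beta$ be its kernel.

\begin{lemma}\label{lem:J}
The pull-back is surjective. An element $\phi$ lies in $J_\beta$ if and only if there is $g\in\Gcal$ with $g_0=0$ and $g_\nu=\phi(\nu)$ for all $\nu\in\Gamma$.
\end{lemma}

\begin{proof}
We have $A^*_\T(V)=A^*_\T(Q_\Omega)$, so surjectivity follows from Propositions \ref{prop:model} and \ref{prop:amb}. The conditions on $g$ say that it vanishes on $Q_0$ and restricts to $\phi$ on $Q_\Omega$. They imply $\phi\in J_\beta$. Conversely, if $\phi\in J_\beta$, then by excision $\phi$ is represented on $Q_\Omega$ by an equivariant cycle disjoint from $Q_0$. Let $g$ be the class of its closure.
\end{proof}

\subsection{The geometric system}

We use two ordered sets of vertices. For $\lambda\in\beta$, let
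\[
D_\lambda=\{\nu \mid 0\leq\nu\leq\lambda\},
\]
ordered so that $D_\lambda\cap\beta$ comes first and $\nu<\nu'$ implies $\nu'\prec\nu$. Let $D_Q$ be the set of all $\nu(x)$. Order it so that larger cosets come first and, within a coset, Bruhat-smaller elements come first. Then $\Gamma$ is an initial segment of $D_Q$.

\begin{propos}\label{prop:Gproj}
For $\Gamma$ and $\ell$ large, $\Gcal$ is a projective system on $D_\lambda$.
\end{propos}

\begin{proof}
Make all of $D_\lambda$ visible, so that freeness holds by \eqref{eq:stalk}. Let $\nu<\nu'=\nu+j\alpha^\vee$ be an edge in $D_\lambda$, with label $a=\alpha-i\hbar$. Let $\T'$ be the torus $\ker a$, and let $\G_a$ be the root subgroup of weight $a$. By (a) and (b), the fixed locus $O_{\nu'}^{\T'}$ is a free $\G_a$-orbit. All its points except $t^{\nu'}$ lie in $O_\nu$.

We first check that $\G_a$ acts on $\bQ_{\nu'}^{\T'}$, compatibly with $m$. If $\alpha\in\Phi_L^+$, it acts on all of $\bQ$. If $\alpha\in\Phi_U$, then by (a) the only $\T'$-fixed points of $\Gr^\beta_L$ are the $t^\mu$, so $\bQ_{\nu'}^{\T'}$ lies in the union of the fibers $t^\mu\Sigma$. If it meets $t^\mu\Sigma$, then $t^{\nu'}\in m(t^\mu\Sigma)$, since this image is closed and $\T$-stable. Hence $\mu-\nu$ is a sum of coroots of roots in $\Phi_U$. There are at most $|\beta|$ terms, because $\nu\geq0$. By \eqref{eq:eta},
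\[
\la\alpha,\mu\ra-i=\la\alpha,\mu-\nu\ra-j\leq3|\beta|\leq\la\alpha,\eta\ra .
\]
Thus $\G_a\subset t^{\mu-\eta}G[[t]]t^{\eta-\mu}$, and this group acts on $t^\mu\Sigma$.

If $\ell>|i|$, no weight of the congruence subgroup is trivial on $\T'$, so $\bQ_{\nu'}^{\T'}\cong Q_{\nu'}^{\T'}$. We conclude that
\[
Q_{\nu'}^{\T'}\cong\mathbb A^1\times Z,\qquad\text{with }\{1\}\times Z\subset Q_\nu .
\]
Now suppose $g_\nu=0$. Then $g$ vanishes on $Q_\nu$ by \eqref{eq:stalk}. By homotopy invariance it vanishes in $A^*_{\T'}(Q_{\nu'}^{\T'})$. The module $A^*_{\T'}(Q_{\nu'})=\Gcal^{\nu'}/a$ is free over $S/a$, so it injects into $A^*_{\T'}(Q_{\nu'}^{\T'})$ by the localization theorem \cite{Bri}. Therefore $g_{\nu'}\in a\Gcal^{\nu'}$.
\end{proof}

\begin{propos}\label{prop:Gflabby}
$\Gcal$ is a flabby system on $D_Q$.
\end{propos}

\begin{proof}
The cocharacter $\eta$ acts trivially on $V$, and $Q\to V$ is projective. So Lemma \ref{lem:BB} applies to $Q$ and $\chi=r\eta+\chi_0$ with $r\gg0$. The limit for $\chi$ is the limit for $\eta$ followed by the limit for $\chi_0$. For any $q\in Q$ with limit $x$, set $\nu(q)=\nu(x)$.

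The attracting sets of $\eta$ in the affine Grassmannian are the $U((t))$-saturations of the components of $L((t))/L[[t]]$. Each retracts algebraically onto its component, and its boundary involves only smaller cosets. Thus the coset of $\nu(q)$ can only decrease under specialization. On the locus where this coset is constant, the limit for $\eta$ of the modified bundle is an algebraic family of $L$-bundles, and $\nu(q)$ indexes its Iwahori orbit. By (c), $\nu(q)$ can then only increase in the Bruhat order. It follows that the closure of the cell of $x$ meets only cells with $\nu(x')\succeq\nu(x)$.

Fix $\nu\in D_Q$ and let $K=\{g_\nu\mid g_\mu=0\text{ for all }\mu\prec\nu\}$. By Lemma \ref{lem:BB}, $K$ is free on the cells with $\nu(x)=\nu$. The determinant of $K\subset\prod_{\nu(x)=\nu}S$ is a product of normal weights. These weights are labels up to sign, since the multiples of $\hbar$ are tangent to the cells.

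Let $g$ be divisible at $\nu$. We must show that $g_\nu\in K$. As $K$ is free, it is enough to do so after localizing at each prime $\pp$ of height one. By the description of the determinant, we may assume that $\pp=(a)$ for some label $a$. Then $S_\pp$ contains $\mathbb Q$.

Consider the determinant of cohomology of the adjoint bundle of the modified $G$-bundle. Up to sign, its class $c\in\Gcal$ has at every fixed point with $\nu(x)=\mu$ the value
\[
c(\mu)=\sum_{\alpha\in\Phi^+}\bigl(2\la\alpha,\mu\ra\alpha-\la\alpha,\mu\ra^2\hbar\bigr).
\]
The map $\kappa(\gamma)=\sum_{\alpha\in\Phi^+}\la\alpha,\gamma\ra\alpha$ is injective on $\Lambda$, and sends each coroot to a multiple of its root. We have
\[
c(\mu)-c(\nu)=2\kappa(\mu-\nu)-\la\kappa(\mu-\nu),\mu+\nu\ra\hbar .
\]
For $\mu\neq\nu$, this is a unit of $S_\pp$ unless $\mu$ is joined to $\nu$ by an edge with label $a$. There is at most one such vertex $\nu'$, and for it the difference is a unit times $a$.

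If $\nu'$ exists in $D_Q$ and precedes $\nu$, write $g_{\nu'}=(c(\nu')-c(\nu))g'_{\nu'}$ with $g'\in\Gcal_\pp$. Replace $g$ by $g-(c-c(\nu))g'$, which vanishes at $\nu'$. In all cases, then multiply by
\[
\prod_{\mu\prec\nu,\ \mu\neq\nu'}\frac{c-c(\mu)}{c(\nu)-c(\mu)}.
\]
Neither step changes $g_\nu$, and the result vanishes at all earlier vertices. So $g_\nu\in K_\pp$.
\end{proof}

\subsection{The Verma system}\label{sec:verma}

Let $\check G\supset\check B=\check T\check N$ be the dual group and its Borel subgroup, and let $\check N^-$ be opposite to $\check N$. The ordered monomials in the $E_\alpha^{(j)}$ form a basis of Kostant's ring $\Ucal=\bigoplus_{\gamma\geq0}\Ucal_\gamma$, the ring of distributions of $\check N$ over $\Z$. The rank of $\Ucal_\gamma$ is the Kostant partition function $\mathsf p(\gamma)$, and $\Ucal_\gamma$ maps $M(\nu)_\lambda$ to $M(\nu)_{\lambda-\gamma}$.

Let $\psi\in\check{\mathfrak g}^*$ be $1$ on the simple $f_\alpha$, and $0$ on the other $f_\alpha$ and on $\check{\mathfrak b}$. We also write $\psi:M(\nu)\to S$ for the $S$-linear map with $\psi(v_\nu)=1$ and $\psi(f_\alpha v)=\psi(f_\alpha)\psi(v)$. Give $v_\nu$ degree $0$ and $f_\alpha$ degree $1-\hgt\alpha^\vee$. Then $\psi$ has degree $0$ and $\Ucal_\gamma$ has degree $\hgt\gamma$. For $\lambda\in\Lambda$, set
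\[
\Hcal=\Hcal(\lambda)=\Ucal\otimes S,\qquad\Hcal^\nu=\Hom_S(M(\nu)_\lambda,S),\qquad h_\nu(v)=\psi(hv).
\]
Note that $1_\nu=\psi$, and that $\Ucal_\gamma\otimes S$ maps to zero in $\Hcal^\nu$ unless $\nu\leq\lambda-\gamma$.

We will use the following specialization twice. Let $\F$ be an algebraically closed field and $\xi\in\Hom(\Xi,\F)$. Map $S\to\F$ by $\xi$ and $\hbar\mapsto0$. Then $M(\nu)\otimes\F$ is the ring of functions on the affine subspace $\xi+\check{\mathfrak b}^\perp$ of $\check{\mathfrak g}_\F^*$, and $\Ucal$ acts through the coadjoint action of $\check N$. A function $v$ vanishes on the $\check N$-orbit of a point if and only if $uv$ vanishes at that point for all $u\in\Ucal$.

\begin{lemma}\label{lem:cyclic}
The maps $\Hcal\to\Hcal^\nu$ are surjective.
\end{lemma}

\begin{proof}
By the graded Nakayama lemma, we may specialize at $\xi=0$, with $\F$ of arbitrary characteristic. We must show that a weight vector in $\F[\check{\mathfrak b}^\perp]$ which vanishes on $\check N\psi$ is zero. So it suffices to prove that $\check B\psi$ is dense in $\check{\mathfrak b}^\perp$. Let $r$ be the number of simple roots. The group $\check N$ fixes the $r$ simple coordinates, and $\check T$ scales them independently. Hence it is enough that the stabilizer $\check N_\psi$ has dimension at most $r$. We adapt an argument of Kostant \cite{Kos}.

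For a fundamental weight $\omega_i$ of $\check G$, let $v_i$ be a lowest weight vector in the simple module of lowest weight $-\omega_i$. Let $\Delta_i(g)$ be the highest weight coordinate of $gv_i$. These $r$ functions are invariant under $\check N^-$ on both sides and vanish at $1$. We show that they have no other common zero on $\check N_\psi$, which gives the bound.

Write $g\in\check N_\psi$ as $g=n_1\dot wn_2$, with $n_1,n_2\in\check N^-$ and $\dot w$ normalizing $\check T$. Let $J$ be the set of simple roots $\alpha$ with $w\alpha>0$. The restriction of $\psi$ to $\check{\mathfrak n}^-$ is $\check N^-$-invariant. For $\alpha\in J$ this gives
\[
1=\psi(\Ad(n_2^{-1})f_\alpha)=\psi(\Ad(n_1\dot w)f_\alpha)=\psi(\Ad(\dot w)f_\alpha),
\]
so $w\alpha$ is simple. Let $w_J$ be the longest element of the subgroup generated by $J$. Then $ww_J$ makes the roots of $J$ negative. For simple $\alpha\notin J$, the negative root $w\alpha$ is not in the span of the simple roots $wJ$, and $ww_J\alpha$ differs from it by an element of that span. So $ww_J\alpha$ is negative too, and $w=w_0w_J$.

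If $g\neq1$, then $g\notin\check T\check N^-$, so some simple root $\alpha_i$ is not in $J$. Then $w\omega_i=w_0\omega_i$, and $\Delta_i(g)\neq0$.
\end{proof}

Let $\nu<\nu'$ be an edge with label $a$, and let $\F_a$ be the fraction field of $S/a$. It has characteristic $0$, and $\hbar\neq0$ in it. Verma's theorem \cite[4.2, 4.6]{Hum} gives an injective homomorphism
\[
\iota:M(\nu')\otimes\F_a\longrightarrow M(\nu)\otimes\F_a .
\]
We have $\psi(\iota v_{\nu'})\neq0$ by Lemma \ref{lem:cyclic}, so we can normalize $\iota$ by $\psi\circ\iota=\psi$. Then
\begin{equation}\label{eq:edge}
h_\nu\circ\iota=h_{\nu'}\quad\text{in }\Hcal^{\nu'}\otimes\F_a,\qquad\text{for all }h\in\Hcal .
\end{equation}

\begin{lemma}\label{lem:costalk}
Let $\nu\leq\lambda$. Suppose that an element of $\Hcal^\nu$ vanishes on the image of $\iota$ for every edge $\nu<\nu'$ with $\nu'\leq\lambda$. Then it lies in the image $K$ of $\Ucal_{\lambda-\nu}\otimes S$. The map $\Ucal_{\lambda-\nu}\otimes S\to K$ is bijective.
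\end{lemma}

\begin{proof}
The map $\Ucal_{\lambda-\nu}\otimes S\to\Hcal^\nu$ is the Shapovalov pairing. By Shapovalov's formula \cite[5.8]{Hum} and homogeneity, its determinant is
\[
b\,\hbar^e\prod_{\nu<\nu'}a(\nu,\nu')^{\mathsf p(\lambda-\nu')},
\]
where $b\neq0$ and $e\geq0$ are integers and the product runs over edges.

In every characteristic we can choose $\xi$ with $\xi(\alpha)\neq0$ for all roots $\alpha$. The orbit map $\check N\to\xi+\check{\mathfrak b}^\perp$ then has bijective differential, so it is dominant. Hence the specialized pairing, which is $(u,v)\mapsto(uv)(\xi)$, is nondegenerate. This proves $b=\pm1$ and $e=0$.

Since $K$ is free, membership in $K$ can be tested at the primes $\pp=(a(\nu,\nu'))$ dividing the determinant. Composition with $\iota$ is a surjection $\Hcal^\nu_\pp\to\Hcal^{\nu'}\otimes\F_a$, and its kernel contains $K_\pp$ by \eqref{eq:edge}. Both submodules have colength $\mathsf p(\lambda-\nu')$, so they are equal.
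\end{proof}

\begin{propos}\label{prop:H}
Let $\lambda\in\beta$.
\begin{enumerate}
\item $\Hcal$ is a projective and flabby system on $D_\lambda$.
\item Let $\Hcal_N\subset\Hcal$ be the submodule generated in degrees at most $N$, with images $\Hcal_N^\nu\subset\Hcal^\nu$. Suppose that every simple coroot of $L$ has coefficient at least $2N$ in $\lambda-\nu$, for all $\nu\in D_Q$. Then $\Hcal_N$ is a projective system on $D_Q$.
\end{enumerate}
\end{propos}

\begin{proof}
(1) For any edge $\nu<\nu'$, equation \eqref{eq:edge} shows that $h_\nu=0$ implies $h_{\nu'}\in a\Hcal^{\nu'}$. This is projectivity. If $h$ is divisible at $\nu$, then \eqref{eq:edge} and Lemma \ref{lem:costalk} give $u\in\Ucal_{\lambda-\nu}\otimes S$ with $u_\nu=h_\nu$. The element $h-u$ shows flabbiness.

(2) By Lemma \ref{lem:cyclic}, $\Hcal_N^\nu$ is the direct summand of $\Hcal^\nu$ spanned by the duals of the monomials $\prod f_\alpha^{n_\alpha}v_\nu$ with $\sum n_\alpha(\hgt\alpha^\vee-1)\leq N$. So it is free, and each edge $\nu<\nu'$ gives a surjection
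\begin{equation}\label{eq:surj}
\Hcal_N^\nu/a\longrightarrow\Hcal_N^{\nu'}/a,\qquad h_\nu\mapsto h_{\nu'} .
\end{equation}
This settles the edges with $\nu'\prec\nu$, which include all edges between different cosets.

For an edge inside a coset, it suffices to show that \eqref{eq:surj} is bijective. A monomial as above is determined by its non-simple factors, whose total height is at most $2N$. The only further constraint is that the sum of their coroots is at most $\lambda-\nu$. By hypothesis this is automatic in the directions of $L$. So the rank of $\Hcal^\nu_N$ depends only on the coset of $\nu$, and \eqref{eq:surj} is a surjection between free modules of the same finite rank.
\end{proof}

\subsection{The ideal $I_\beta$}

Write $\Ucal=\Ucal_L\oplus\Jcal$, where $\Ucal_L$ is the sum of the $\Ucal_\gamma$ with $\gamma\in\Lambda_L$, and $\Jcal$ is the sum of the others. Then $\Jcal$ is a two-sided ideal, generated as a left ideal by the $E_\alpha^{(j)}$ with $\alpha\in\Phi_U$ and $j\geq1$. Thus a vector is singular exactly when $\Jcal$ kills it. The next lemma has an analogue for quantum groups in \cite{Sit}.

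\begin{lemma}\label{lem:integral}
Let $\phi\in\Acal_\beta$ and $\lambda\in\beta$. There is a finite sum $z=\sum y_iu_i$ which acts on $M(\nu)_\lambda$ as $\phi(\nu)$ for every $\nu\in\beta$. Here $u_i\in\Ucal_L\otimes S$, and $y_i$ is a monomial of the opposite weight in the $f_\alpha$ with $\alpha\in\Phi_L^+$. Consequently $\phi$ acts on $M_\lambda$ as $z$, and preserves it.
\end{lemma}

\begin{proof}
We may take $\phi$ homogeneous. We treat the vertices $\nu\leq\lambda$ of $\beta$ in order of increasing $\hgt(\lambda-\nu)$, starting from $z=0$. Suppose $z$ is correct before $\nu$. On $M(\nu)_\lambda$ write
\[
(\phi(\nu)-z)v=\sum_y l_y(v)\,yv_\nu,\qquad l_y\in\Hcal^\nu,
\]
where $y$ runs over ordered monomials. For an edge $\nu<\nu'\leq\lambda$ we have $\nu'\in\beta$, and $z\iota=\iota z=\phi(\nu')\iota=\phi(\nu)\iota$ over $\F_a$. So each $l_y$ vanishes on the image of $\iota$. By Lemma \ref{lem:costalk}, it comes from a unique $u_y\in\Ucal_{\lambda-\nu}\otimes S$. Adding $\sum yu_y$ to $z$ corrects it at $\nu$ and changes nothing earlier.

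A nonzero term $yu_y$ has the same degree as $\phi$, and its degree is at least the number of factors of $y$. Hence only finitely many terms occur. For the last assertion, note that the Verma modules of the dual Levi in the definition of the action are the modules $\bigoplus_{\lambda\in\beta}M(\nu)_\lambda$, extended to the fraction field.
\end{proof}

\begin{lemma}\label{lem:I}
For $\phi\in\Acal_\beta$ the following are equivalent.
\begin{enumerate}
\item $\phi\in I_\beta$.
\item For every $\lambda\in\beta$ there is $h\in\Hcal(\lambda)$ with $h_0=0$ and $h_\nu=\phi(\nu)\psi$ for all $\nu\in\beta$.
\item The same holds with $\nu$ restricted to $D_\lambda\cap\beta$.
\end{enumerate}
In particular $I_\beta$ is homogeneous.
\end{lemma}

\begin{proof}
Let $C_\lambda$ be the quotient of $\Hcal^0$ by the image of $\Jcal\otimes S$. By Lemma \ref{lem:cyclic}, this image is spanned by all functionals on $M_\lambda$ which factor through a homogeneous element of $\Jcal$. Therefore
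\begin{equation}\label{eq:sing}
\Hom_S(C_\lambda,R)=\{\text{singular vectors in }M_\lambda\otimes_SR\}.
\end{equation}
Taking $R=\Sym_S C_\lambda$, we see that a functional vanishes on all singular vectors if and only if it is zero in $C_\lambda$.

Singular vectors are stable under $\Ucal_L$. They are also stable under $f_\gamma$ for $\gamma\in\Phi^+_L$. Indeed, if $v$ is singular and $\alpha\in\Phi_U$, then $E_\alpha^{(j)}f_\gamma v=(\operatorname{ad}(e_\alpha)^jf_\gamma/j!)v$, and the element in parentheses is an integer multiple of some $e_{\alpha'}$ with $\alpha'\in\Phi_U$. So $\phi v$ is singular, by Lemma \ref{lem:integral}. By Lemma \ref{lem:cyclic}, it is zero if and only if $\psi(u\phi v)=\psi(\phi uv)$ vanishes for all $u\in\Ucal_L$. Hence (1) holds if and only if $\psi\circ\phi$ is zero in $C_\lambda$ for every $\lambda\in\beta$.

Lemma \ref{lem:integral} gives $\psi\circ z=\psi\circ u$ for some $u\in\Ucal_L\otimes S$. This element has $u_0=\psi\circ\phi$, and $u_\nu=\phi(\nu)\psi$ for $\nu\in\beta$. If (1) holds, subtracting a suitable element of $\Jcal\otimes S$ from $u$ gives (2), because $\Jcal$ maps to zero at the vertices of $\beta$. Clearly (2) implies (3).

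Assume (3). Then $u-h$ vanishes on $D_\lambda\cap\beta$. By the injectivity in Lemma \ref{lem:costalk} and induction on $\gamma$, its components in $\Ucal_\gamma\otimes S$ vanish for $\gamma\in\Lambda_L$ with $\gamma\leq\lambda$. Components with $\gamma\not\leq\lambda$ kill $M_\lambda$. So $u_0=(u-h)_0$ is zero in $C_\lambda$, which gives (1).
\end{proof}

\subsection{A presentation for $A^*_\T(Y_\beta)$}

We now compare the criteria of Lemmas \ref{lem:J} and \ref{lem:I}.

\begin{claim}
$J_\beta\subset I_\beta$.
\end{claim}

\begin{proof}
Fix $\lambda\in\beta$. We may assume $\lambda\geq0$, since otherwise condition (3) of Lemma \ref{lem:I} is empty. Choose $Q$ as in Proposition \ref{prop:Gproj}. For $\nu\in D_\lambda\cap\beta$, define $\theta_\nu:\Gcal^\nu=S\to\Hcal^\nu$ by $1\mapsto\psi$. The values on $\Gamma$ of a class in $\Gcal$ extend to an element of $\Acal_\beta$, by Proposition \ref{prop:amb}. The corresponding element $u$ in the proof of Lemma \ref{lem:I} is an image of this class. So $\theta$ is a morphism over $D_\lambda\cap\beta$.

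By Lemma \ref{lem:lift} and Propositions \ref{prop:Gproj} and \ref{prop:H}(1), $\theta$ extends to $D_\lambda$. Given $\phi\in J_\beta$, take $g$ as in Lemma \ref{lem:J}. An image of $g$ satisfies condition (3) of Lemma \ref{lem:I}.
\end{proof}

\begin{claim}
$I_\beta\subset J_\beta$.
\end{claim}

\begin{proof}
Let $\phi\in I_\beta$ have degree $N$, and fix $Q$. We may assume that $Q_0$ is nonempty, so that $0\in D_Q$. Choose $\lambda$ as in Proposition \ref{prop:H}(2). At the first vertex $\nu_1\in\Gamma$, the element $\psi$ is part of a homogeneous basis of $\Hcal_N^{\nu_1}$. So there is a graded map $\theta_{\nu_1}:\Hcal_N^{\nu_1}\to\Gcal^{\nu_1}=S$ with $\psi\mapsto1$. By Lemma \ref{lem:lift} and Proposition \ref{prop:Gflabby}, it extends to a morphism $\Hcal_N\to\Gcal$ over $D_Q$.

The element $1\in\Hcal_N$ has an image in $A^0_\T(Q)=\Z$, and its value at $\nu_1$ is $1$. Hence $\theta_\nu(\psi)=1$ for all $\nu\in\Gamma$. Now take $h$ of degree $N$ as in Lemma \ref{lem:I}(2). An image $g$ of $h$ has $g_0=0$ and $g_\nu=\phi(\nu)$ on $\Gamma$. By Lemma \ref{lem:J}, $\phi\in J_\beta$.
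\end{proof}

The two claims give $A^*_\T(Y_\beta)\cong\Acal_\beta/I_\beta$.

Suppose now that $P=B$. Then $\beta$ is a single vertex and $\Ucal_L=\Z$. By Lemma \ref{lem:cyclic}, $C_\beta$ is generated by $\psi$. Its annihilator is $I_\beta$, so $C_\beta\cong S/I_\beta$, and \eqref{eq:sing} describes the singular vectors. The ring $\Ucal$ is generated by the $E_\alpha^{(j)}$ with $\alpha$ simple. If $j>1$ is not a prime power, then $E_\alpha^{(j)}$ is redundant, since the $\binom ji$ with $0<i<j$ have no common factor. So $C_\beta$ is the cokernel of the transpose of \eqref{eq:matrix}. The annihilator of a cyclic module is its zeroth Fitting ideal. This completes the proof of the equivariant form of Theorem 1.

The same tools locate the support of the Chow ring. For $\F=\mathbb C$ and $\hbar=1$, the equivalence of (2) and (3) below is the theorem of Verma and Bernstein--Gelfand--Gelfand. Homomorphisms of Verma modules in characteristic $p$ were constructed by Franklin \cite{Fra}.

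\begin{corol}\label{cor:support}
Let $P=B$, and let $S\to\F$ be a homomorphism to any field. The following are equivalent.
\begin{enumerate}
\item $A^*_\T(Y_\beta)\otimes_S\F\neq0$.
\item $M_\beta\otimes_S\F$ contains a nonzero singular vector.
\item There is a chain of edges $0=\nu_0<\nu_1<\dots<\nu_s=\beta$ whose labels all vanish in $\F$.
\end{enumerate}
\end{corol}

\begin{proof}
Theorem 1 gives the equivalence of (1) and (2). Let $\pp$ be the kernel of $S\to\F$. By Lemma \ref{lem:I}, $I_\beta=\{h_\beta\mid h\in\Hcal(\beta),\ h_0=0\}$. Each edge $\nu<\nu'$ gives a map $\Hcal^\nu\to\Hcal^{\nu'}/a$ sending $h_\nu$ to $h_{\nu'}$. Composing these modulo $\pp$ along a chain as in (3) shows $I_\beta\subset\pp$, which is (1).

Conversely, let $D'\subset D_\beta$ be the set of vertices with no such chain up to $\beta$, and suppose $0\in D'$. Start with $h=1$ and run through $D'$ in order. At $\nu\in D'$, multiply $h$ by all labels outside $\pp$ of the edges $\nu<\nu'\leq\beta$. The remaining edges of this kind end in $D'$, where $h$ already vanishes. So $h$ is now divisible at $\nu$, and by flabbiness we can make it vanish there. In the end $h_0=0$ and $h_\beta\notin\pp$, so (1) fails.
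\end{proof}

\section{Proof of the stack form of Theorem 1}\label{sec:stack}

Let $\Mor=G\times^PY_\beta$ be the variety of all maps $\Pro^1\to X$ of class $\beta$. Then $\Mcal_{0,2}(X,\beta)=[\Mor/\G_m]$, and this stack is an affine line bundle over $\Mcal_{0,1}(X,\beta)$. For $n\geq3$ the stack is $\Mor\times M_{0,n}$, where $M_{0,n}$ is open in an affine space and has a rational point. Its Chow ring is therefore $A^*(\Mor)=A^*_{\G_m}(\Mor)/(\hbar)$. It remains to compute $A^*_{\G_m}(\Mor)$.

\begin{claim}\label{claim:flag}
Let $Z$ be a smooth $P\times\G_m$-variety, and let $q:G\times^BZ\to G\times^PZ$ be the projection. Then
\[
A^*_{\G_m}(G\times^BZ)=A^*(G/B)\otimes_{\Sym\Xi}A^*_\T(Z).
\]
Moreover $q_*$ is surjective and $q^*$ is split injective.
\end{claim}

\begin{proof}
The left side is $A^*_\T(G\times Z)$. The Leray--Hirsch theorem for Zariski locally trivial bundles with smooth projective cellular fibers \cite{EG97} gives
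\[
A^*_\T((B\backslash G)\times Z)=A^*_T(B\backslash G)\otimes_{\Sym\Xi}A^*_\T(Z).
\]
Passing to the $B$-torsor $G\to B\backslash G$ kills the first Chern classes of the characters of $B$ on both sides, and this gives the formula.

The map $q$ is a base change of $G/B\to G/P$. Some Schubert variety of $G/B$ maps birationally onto $G/P$. Its class $\sigma$ satisfies $q_*(\sigma\cdot q^*y)=y$ for all $y$.
\end{proof}

Take $\Gamma$ stable under $W_L$, so that $P$ acts on $V$ through $L$. Work in a fixed range of degrees, with $\Gamma$ so large that $A^*_\T(V)=\Acal_\beta$ in that range. For $Z=V$, the ring in Claim \ref{claim:flag} is $\Rcal_\beta$, which is torsion-free. The image of $q^*$ is a direct summand contained in the $W_L$-invariants. It equals them rationally \cite[Proposition 6]{EG}, hence integrally. Thus
\[
q^*q_*\Rcal_\beta=\Rcal_\beta^{W_L}.
\]

For $Z=Y_\beta$, the ring in Claim \ref{claim:flag} is $\Rcal_\beta/I_\beta\Rcal_\beta$, and $q^*$ identifies $A^*_{\G_m}(\Mor)$ with the image of $q^*q_*$. Adding a level structure to $Y_\beta$ does not change these rings, and gives a $P\times\G_m$-equivariant map to $V$. Pull-back along it commutes with $q^*q_*$. So $A^*_{\G_m}(\Mor)$ is the image of $\Rcal_\beta^{W_L}$ in $\Rcal_\beta/I_\beta\Rcal_\beta$. This completes the proof of Theorem 1.

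\medskip

We turn to the stack $\Mcal_0=\Mcal_0(X,\beta)$ without marked points. If $\beta$ is not divisible by $2$, some character of $L$ has odd degree on the universal curve. That curve is then a projectivized vector bundle, so
\[
A^i(\Mcal_{0,1}(X,\beta))\cong A^i(\Mcal_0)\oplus A^{i-1}(\Mcal_0).
\]
In this case Theorem 1 determines the integral Chow groups of $\Mcal_0$ in every type.

For the ring structure, let $\tau$ be the torsion index of $G$, that is, the exponent of the cokernel of $\Sym\Xi\to A^*(G/B)$. It equals $1$ in types $A$ and $C$. For $\nu\in\Lambda$, let $s_\nu$ be the involution of $S$ given by $x\mapsto x-\la x,\nu\ra\hbar$ and $\hbar\mapsto-\hbar$.

\begin{corol}\label{cor:unpointed}
Let $R=\Z[1/\tau]$ if $\beta$ is not divisible by $2$, and $R=\Z[1/2\tau]$ otherwise. Then $A^*(\Mcal_0)\otimes R$ is the image in $(\Rcal_\beta/I_\beta\Rcal_\beta)\otimes R$ of
\[
\{\phi\in\Acal_\beta^{W_L}\mid s_\nu(\phi(\nu))=\phi(\nu)\text{ for all }\nu\in\beta\}\otimes R .
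\]
\end{corol}

\begin{proof}
Use coefficients in $R$, and take $\Gamma$ as above. Let $\mathfrak B$ be the stack of smooth rational curves with an $L$-bundle whose type lies in $\Gamma$. Let $\mathfrak B'\to\mathfrak B$ parameterize a point of the curve and a reduction of the fiber there to $B\cap L$. Then $A^*(\mathfrak B')=A^*_\T(V)$. The base change $\Mcal'\to\Mcal_0$ has Chow ring $\Rcal_\beta/I_\beta\Rcal_\beta$. As $\tau$ is invertible, $A^*(\mathfrak B')\to A^*(\Mcal')$ is surjective.

Over $R$, the universal curve has a divisor class of relative degree $1$, and the point class of $L/(B\cap L)$ is a polynomial in characters. Their product is a class on $\mathfrak B'$ with push-forward $1$. As above, it follows that $A^*(\Mcal_0)$ is the image of $A^*(\mathfrak B)$ in $A^*(\Mcal')$, and that $A^*(\mathfrak B)$ is a direct summand of the torsion-free ring $A^*_\T(V)$. It can therefore be identified rationally.

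Rationally, it consists of the $W_L$-invariant classes fixed by $t\mapsto1/t$, by \cite[Proposition 6]{EG} applied to $L$ and to $\mathrm{PGL}_2$. The value $\phi(\nu)$ is the pull-back of $\phi$ to the stack of $T$-bundles of degree $\nu$. There $t\mapsto1/t$ exchanges the fibers at $\infty$ and $0$, so it acts by $s_\nu$.
\end{proof}

\section{Low dimensional examples}\label{sec:ex}

For $X=\Pro^1$ and $\beta=d\alpha^\vee$, the module $M_\beta$ has rank one, and
\[
E^{(j)}f^dv_0=\binom dj\prod_{i=d-j+1}^d(\alpha-i\hbar)\,f^{d-j}v_0 .
\]
In $A^*(\Pro^1)=\Z[H]/(H^2)$ we have $\alpha=2H$. Therefore
\[
A^*(\Mcal_{0,1}(\Pro^1,d))=\frac{\Z[H,\hbar]}{\Bigl(H^2,\ \binom dj\prod_{i=d-j+1}^d(2H-i\hbar)\ \text{ for }1\leq j\leq d\Bigr)} .
\]
For $d=2$ and $y=H-\hbar$, this is $\Z[y,\hbar]/(4y,\,2y\hbar,\,y^2+\hbar^2)$. As a check, the relations for $\Mcal_0(\Pro^1,2)$ listed in \cite{CF26} vanish in this ring under $(T,c_2,c_3)\mapsto(y,-\hbar^2,0)$.

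Next let $G$ have semisimple rank two and be of type $A_2$, $B_2$ or $G_2$. Take $P=B$ and $\beta=2\alpha_1^\vee+\alpha_2^\vee$. Put $p=-\la\alpha_1,\alpha_2^\vee\ra$, $q=-\la\alpha_2,\alpha_1^\vee\ra$ and $g_i=\operatorname{ad}(f_1)^if_2/i!$. In the basis $g_0f_1^2v_0$, $g_1f_1v_0$, $g_2v_0$, the map \eqref{eq:matrix} has matrix
\[
\begin{pmatrix}
2(\alpha_1-2\hbar)&p&0\\
0&\alpha_1-\hbar&p-1\\
(\alpha_1-\hbar)(\alpha_1-2\hbar)&p(\alpha_1-\hbar)&\binom p2\\
\alpha_2+(2q-1)\hbar&-q&0
\end{pmatrix}.
\]
The first two rows come from $E_1$, the third from $E_1^{(2)}$, and the fourth from $E_2$. The last column is absent when $p=1$. Table \ref{tab:rank2} lists the resulting ideals.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
\hline
Type&$(p,q)$&Generators of $I_\beta$\\
\hline
$A_2$&$(1,1)$&$2\alpha_1+\alpha_2-3\hbar,\quad(\alpha_1-\hbar)(\alpha_1-2\hbar)$\\
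\hline
$B_2$, $\alpha_1$ short&$(1,2)$&$4\alpha_1+\alpha_2-5\hbar,\quad(\alpha_1-\hbar)(\alpha_1-2\hbar)$\\
$B_2$, $\alpha_1$ long&$(2,1)$&$2(\alpha_1+\alpha_2-\hbar),\quad(\alpha_1-\hbar)(\alpha_1+\alpha_2-\hbar)$\\
\hline
$G_2$, $\alpha_1$ short&$(1,3)$&$6\alpha_1+\alpha_2-7\hbar,\quad(\alpha_1-\hbar)(\alpha_1-2\hbar)$\\
$G_2$, $\alpha_1$ long&$(3,1)$&$2\alpha_1+3\alpha_2-\hbar$\\
\hline
\end{tabular}
\medskip
\caption{Relations for $A^*(\Mcal_{0,1}(G/B,\beta))$ over $A^*(G/B)[\hbar]$, for $\beta=2\alpha_1^\vee+\alpha_2^\vee$.}
\label{tab:rank2}
\end{table}

In the third row, $\operatorname{Spec}S/I_\beta$ has a component $\{2=\alpha_1-\hbar=0\}$ which rational coefficients do not see. In Corollary \ref{cor:support} it corresponds to the chain $0<\alpha_1^\vee<\beta$, whose labels $\alpha_1-\hbar$ and $\alpha_1+2\alpha_2-\hbar$ agree modulo $2$.

\end{document}
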